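\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The graded-Tannakian category of pure motives modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

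\begin{document}

\begin{abstract}
Let $k$ be any field and let $\ell$ be a prime invertible in $k$. We determine the graded-Tannakian category which Sch\"appi's construction attaches to pure motives over $k$ and \'etale cohomology modulo $\ell$. It is the category of graded Galois modules with an action of the exterior algebra on the Milnor operations. In particular, the analogues of the Hodge and Tate conjectures hold in this category unconditionally. For algebraic cycles this gives a converse to the obstruction of Atiyah and Hirzebruch: a mod $\ell$ class of even degree is Galois invariant and killed by the Milnor operations if and only if its exterior product with some nonzero algebraic class is algebraic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The standard conjectures would make pure motives a Tannakian category, and the conjectures of Hodge and Tate would describe its morphisms in terms of cohomology. There are unconditional substitutes for the first half of this picture. Andr\'e obtained one from motivated cycles \cite{ANDRE}, and Sch\"appi attached to every Weil cohomology theory $H$ over a field $k$ a graded-Tannakian category $\ca{M}_H(k)$ which is built from algebraic correspondences alone \cite{SCHAEPPI}. The second half remains open for these substitutes. The morphisms of $\ca{M}_H(k)$ are called \emph{homological cycles}, and for the classical theories it is not known which cohomology classes are homological.

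In this article we answer the question, over every field, for \'etale cohomology with coefficients in $\F_\ell$. Sch\"appi's construction allows any field of coefficients, although the applications in \cite{SCHAEPPI} use fields of characteristic zero. For actual cycles, the mod $\ell$ Hodge and Tate conjectures fail in several ways. Atiyah and Hirzebruch found a topological obstruction \cite{AH}: algebraic classes are killed by the Milnor operations $Q_0, Q_1, \ldots$. Koll\'ar found non-algebraic classes on hypersurfaces, where all these operations vanish \cite{KOLLAR}. Moreover, over an algebraically closed field Galois invariance is an empty condition, so it does not exclude the reductions of transcendental classes. We show that only the first of these failures survives in $\ca{M}_H(k)$.

Let $\ell$ be invertible in $k$ and put $H^{\ast}X=H^{\ast}_{\text{\'et}}(X_{\bar k},\F_\ell)$. Let $\ca{Q}(k)$ be the category of finite dimensional graded $\F_\ell$-vector spaces with commuting actions of the absolute Galois group $\Gamma_k$ and of the exterior algebra on generators $Q_i$ of degree $2\ell^i-1$. In \S\ref{section:applications} we prove the following result (see Theorems~\ref{thm:equivalence} and~\ref{thm:denominators} and Corollary~\ref{cor:universal}).

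\begin{thm*}
Let $k$ be a field and let $\ell$ be a prime invertible in $k$.
\begin{enumerate}
\item[(i)] The graded fiber functor of $\ca{M}_H(k)$ lifts to a symmetric monoidal equivalence
\[
\ca{M}_H(k) \simeq \ca{Q}(k).
\]
\item[(ii)] Let $X$ be smooth and projective over $k$. A class $\alpha \in H^{2p}_{\text{\rm \'et}}(X_{\bar k},\mu_\ell^{\otimes p})$ is fixed by $\Gamma_k$ and killed by all $Q_i$ if and only if there are a smooth projective variety $Y$ and a nonzero algebraic mod $\ell$ cohomology class $\gamma$ on $Y$ such that $\alpha\times\gamma$ is algebraic on $X \times Y$.
\item[(iii)] Every Weil cohomology theory with coefficients of characteristic $\ell$ which has the same homological equivalence as $H$ arises from a graded fiber functor on $\ca{Q}(k)$.
\end{enumerate}
\end{thm*}

Thus all algebraically closed fields of characteristic different from $\ell$ have the same category $\ca{M}_H(k)$. If $X$ is a complex variety with torsion-free cohomology, then \emph{every} mod $\ell$ class of even degree becomes algebraic after multiplication by a nonzero algebraic class. This includes Koll\'ar's classes and the transcendental classes of a K3 surface. The theorem also decides the homological K\"unneth conjecture of \cite[\S 3.3]{SCHAEPPI} for this cohomology theory: it holds for $X$ exactly when the Bockstein operator vanishes on $H^{\ast}X$. We do not obtain any of the corresponding statements with coefficients in $\mathbb{Q}_\ell$. The variety $Y$ in (ii) depends on $\ell$, and the proof uses torsion classes in an essential way.

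The main work, in \S\ref{section:automorphisms}, is the computation of the tensor automorphisms of $H$ with coefficients in an arbitrary superalgebra. Such an automorphism is given on smooth projective varieties only, so there are no long exact sequences to argue with. After correcting it by the known automorphisms, we may assume that it fixes $H^0$ and $H^1$. Weak Lefschetz prevents it from lowering degrees. The diagonal of the cyclic power $X^\ell/(\mathbb{Z}/\ell)$ prevents it from raising them. Finally, on the smooth part of a Lefschetz pencil every class can be expressed through classes of smaller degree, and root stacks allow us to move such an expression from an open variety to a projective one.

The closest earlier results concern mixed motives. By rigidity, \'etale motives with finite coefficients are complexes of Galois modules \cite{SV}, and Nori showed that the torsion objects of his category are Galois modules (see \cite[Theorem~2.1.2]{RT}). These theorems use open varieties and connecting homomorphisms. They do not determine the pure category, and the answer there is in fact different. With coefficients of characteristic zero, O'Sullivan described the super Tannakian hull of a rigid tensor category by means of fractions \cite{OSULLIVAN}. Part (ii) is modeled on his description, and \S\ref{section:denominators} proves the version needed in characteristic $\ell$. Our approximation of stacks by projective varieties is the method of Godeaux and Serre \cite{SERRE}, in the form given by Kresch and Vistoli \cite{KV}. That sufficiently ramified root stacks compute the cohomology of an open variety is also well known; see \cite{CSST, REINECKE, BHATT}.

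\section{Tensor automorphisms of \'etale cohomology}\label{section:automorphisms}

\subsection{The motivic Galois group}

We write $\F=\F_\ell$. All cohomology is \'etale cohomology over $\bar k$, with coefficients in $\F$ unless a sheaf is specified. We fix a generator of $\mu_\ell(\bar k)$ and suppress Tate twists except where the Galois action matters. Varieties need not be connected. A class on a $k$-variety is \emph{algebraic} if it is the class of a cycle defined over $k$. We write $\Mot_H(k)$ for the category of cohomological Chow motives with coefficients in $\F$ modulo homological equivalence, $h(X)$ for the motive of $X$, and $\U$ for the unit. This category is rigid, and $H$ is a faithful symmetric strong monoidal functor from it to graded $\F$-vector spaces with the Koszul symmetry.

The Steenrod algebra acts on \'etale cohomology \cite{EPSTEIN}. The Milnor operations are $Q_0=\beta$ and $Q_{i+1}=[P^{\ell^i},Q_i]$, where $P^j=\mathrm{Sq}^{2j}$ if $\ell=2$. They are derivations, they generate an exterior algebra, and $Q_iv=(\beta v)^{\ell^i}$ for every class $v$ of degree one \cite{MILNOR}. Over $\bar k$, the class $\beta v$ is the first Chern class of an $\ell$-torsion line bundle.

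\begin{dfn}
An object of $\ca{Q}(k)$ is a finite dimensional $\mathbb{Z}$-graded $\F$-vector space with a continuous degree preserving action of $\Gamma_k$ and with $\Gamma_k$-equivariant operators $Q_i$ of degree $2\ell^i-1$, for $i\geq 0$, such that $Q_i^2=0$ and $Q_iQ_j=-Q_jQ_i$. On a tensor product the $Q_i$ act as derivations, and the symmetry is the Koszul symmetry.
\end{dfn}

\begin{prop}\label{prop:lift}
The functor $H$ lifts to a symmetric strong monoidal functor $\Mot_H(k)\rightarrow \ca{Q}(k)$.
\end{prop}

\begin{proof}
The $Q_i$ kill algebraic classes. This is due to Atiyah and Hirzebruch \cite{AH}; see \cite{CTS, QUICK} for arbitrary characteristic. In particular they kill the class of the diagonal, so the Poincar\'e pairing, which is inverse to that class, is $Q_i$-linear. Hence the $Q_i$ commute with pushforwards, and therefore with all correspondences. They commute with $\Gamma_k$ by naturality.
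\end{proof}

For odd $\ell$, a \emph{coefficient algebra} is a supercommutative $\F$-algebra $R=R_0\oplus R_1$. For $\ell=2$ it is a commutative $\F$-algebra $R$; in this case we put $R_0=R_1=R$ and ignore parity.

\begin{dfn}
We write $G_k(R)$ for the group of even $R$-linear monoidal natural automorphisms of the functor $R\otimes H$ on $\Mot_H(k)$. They are not required to preserve the $\mathbb{Z}$-grading.
\end{dfn}

An element $g\in G_k(R)$ acts on $H^2\PP^1$ by a unit $c(g)\in R_0^{\times}$. It amounts to a family of algebra automorphisms of the rings $R\otimes H^{\ast}X$ which commute with pullbacks, multiply algebraic classes of codimension $p$ by $c(g)^p$, and satisfy $gf_{\ast}=c(g)^rf_{\ast}g$ whenever $f_{\ast}$ raises degrees by $2r$.

There are three obvious kinds of elements. Every $R_0$-point $\sigma$ of the profinite group scheme $\Gamma_k$ is one. For $t\in R_0^{\times}$, let $w(t)$ act by $t^n$ in degree $n$. Finally, for a sequence $\tau=(\tau_0,\tau_1,\ldots)$ in $R_1$ with $\tau_i^2=0$, let
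\[
q(\tau)=\prod_{i\geq 0}(1+\tau_iQ_i).
\]
This product is finite on each motive, and it lies in $G_k(R)$ by Proposition~\ref{prop:lift}.

\begin{thm}\label{thm:group}
For every coefficient algebra $R$, each element of $G_k(R)$ can be written uniquely as $\sigma\, w(t)\, q(\tau)$.
\end{thm}

The proof takes up the rest of this section. \emph{Until \S\ref{section:descent}, the field $k$ is algebraically closed.}

\subsection{Projective approximations of stacks}

We shall need to apply $g$ to classes on certain Deligne--Mumford stacks. The next proposition moves these classes to varieties.

\begin{prop}\label{prop:approximation}
Let $\ca{X}$ be a connected smooth proper Deligne--Mumford stack with projective coarse space whose stabilizers have order invertible in $k$. Suppose that the stabilizers act faithfully on the fibers of some vector bundle. For every $m$ there are a smooth projective variety $W$, a morphism $W\rightarrow\ca{X}$, and a first Chern class $h\in H^2W$ such that
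\[
(H^{\ast}\ca{U})[h]\rightarrow H^{\ast}(\ca{U}\times_{\ca{X}}W)
\]
is bijective in degrees $\leq m$ for every Deligne--Mumford stack $\ca{U}$ of finite type over $\ca{X}$.
\end{prop}

\begin{proof}
Let $d=\dim\ca{X}$, let $\ca{E}$ be the sum of the given bundle and a trivial line bundle, and choose $r\geq m+d+2$. Let $\ca{P}=\PP(\ca{E}^{\oplus r})$, with fibers $\PP^N$ and tautological class $h$. A nontrivial element of a stabilizer does not act on $\ca{E}$ by a scalar, so its eigenspaces in $\ca{E}^{\oplus r}$ have codimension at least $r$. The closed locus of points of $\ca{P}$ with nontrivial stabilizer therefore has dimension less than $a=d+N-r+1$.

A power of $\ca{O}(1)$ descends to the coarse space of $\ca{P}$ and is ample relative to the coarse space of $\ca{X}$. The coarse space of $\ca{P}$ is thus projective, and it agrees with $\ca{P}$ away from the locus just described. Let $W$ be the intersection of $a$ general hyperplane sections. It misses that locus and is smooth by Bertini's theorem, so it is a smooth projective closed subvariety of $\ca{P}$.

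Let $\rho\colon\ca{P}\setminus W\rightarrow\ca{X}$ be the projection. Each geometric fiber of $\rho$ is a union of $a$ affine open subsets of $\PP^N$. By Artin vanishing its cohomology is zero above degree $N+a-1$. Poincar\'e duality gives $R^j\rho_!\F=0$ for $j\leq N-a$, and this persists after any base change. Hence restriction from $\ca{U}\times_{\ca{X}}\ca{P}$ to $\ca{U}\times_{\ca{X}}W$ is bijective in degrees $<N-a=r-d-1$. The projective bundle formula finishes the proof.
\end{proof}

Let $C=\mathbb{Z}/\ell$, let $u\in H^1BC$ be the universal class, and put $x=\beta u$. The ring $H^{\ast}BC$ has the basis $x^j, ux^j$ for $j\geq 0$. We write $B_m\rightarrow BC$ for an approximation as in Proposition~\ref{prop:approximation}, and $E_m\rightarrow B_m$ for the corresponding $C$-torsor. If $C$ acts on a smooth projective variety $Y$, then
\[
[Y/C]\times_{BC}B_m=(Y\times E_m)/C
\]
is a smooth projective variety. Its cohomology is $(H^{\ast}[Y/C])[h]$ in degrees $\leq m$.

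\subsection{Classes of degree one}

We call $g\in G_k(R)$ \emph{normalized} if $c(g)=1$ and $g$ fixes all classes of degree one. A normalized element fixes algebraic classes and commutes with pushforwards.

\begin{prop}\label{prop:degree_one}
For every $g\in G_k(R)$ there are unique $t$ and $\tau$ such that $\bigl(w(t)q(\tau)\bigr)^{-1}g$ is normalized.
\end{prop}

\begin{proof}
Apply $g$ to the class $u$ on $B_m$ and discard the terms of degree $>m$. The result is a polynomial in $h$ with coefficients in $R\otimes H^{\ast}BC$. Let $\varphi_m$ be its constant term.

A class $v\in H^1X$ defines a morphism $X\rightarrow BC$, and $v$ and $u$ have the same pullback to the smooth projective variety $X\times_{BC}B_m$. Applying $g$ there and setting $h=0$, we find that $gv=v^{\ast}\varphi_m$ in degrees $\leq m$. Taking $X=B_m$ shows that this property determines $\varphi_m$. So the $\varphi_m$ are the truncations of a single series $\varphi$, and $gv=v^{\ast}\varphi$ for all $X$ and $v$.

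Since $g$ is additive, the case $v=u\times 1+1\times u$ on $B_m\times B_m$ shows that $\varphi$ is primitive. The primitive elements of $H^{\ast}BC$ are spanned by $u$ and the powers $x^{\ell^i}$. There are therefore unique $t\in R_0$ and $a_i\in R_1$ with
\[
gv=tv+\sum_{i\geq 0}a_i(\beta v)^{\ell^i}
\]
for all $X$ and all $v\in H^1X$.

On an elliptic curve, the class of a point is a product of two classes of degree one. This gives $c(g)=t^2$, so $t$ is a unit. For odd $\ell$ we have $a_i^2=0$ by parity. For $\ell=2$ the class $u^2=x$ on $B_m$ is algebraic, so $(gu)^2=t^2u^2$, and again $a_i^2=0$. Finally, the $Q_j$ kill $\beta v$, so
\[
w(t)q(\tau)v=tv+\sum_{i\geq 0}t^{2\ell^i}\tau_i(\beta v)^{\ell^i}.
\]
The proposition thus holds with $\tau_i=t^{-2\ell^i}a_i$, and with no other choice.
\end{proof}

\subsection{Cyclic powers}

Let $X$ be smooth and projective, and let $C$ permute the factors of $X^\ell$ cyclically. We recall Steenrod's construction \cite{SE, EPSTEIN}. A class $\alpha\in H^nX$ has a power $P(\alpha)\in H^{\ell n}[X^\ell/C]$ whose pullback to $X^\ell$ is $\alpha\times\cdots\times\alpha$. Its pullback along the diagonal $\Delta\colon X\times BC\rightarrow[X^\ell/C]$ is the total Steenrod operation. Since $P^0$ is the identity and there are no operations of negative degree,
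\begin{equation}\label{eqn:leading}
\Delta^{\ast}P(\alpha)\equiv\alpha\otimes e_n \mod H^{>n}X\otimes H^{\ast}BC,
\end{equation}
where $e_n$ generates $H^{n(\ell-1)}BC$. Up to a scalar, $e_n$ is a power of $x$ if $\ell$ is odd and a power of $u$ if $\ell=2$. In both cases it is not a zero divisor.

\begin{prop}\label{prop:image}
Let $\xi\in H^{\ast}X\otimes H^{\ast}BC$ be a nonzero element of the image of $\Delta^{\ast}$, and let $n$ be minimal such that $\xi$ has a nonzero component in $H^nX\otimes H^{\ast}BC$. Then this component lies in $H^nX\otimes H^{\geq n(\ell-1)}BC$.
\end{prop}

\begin{proof}
Choose a homogeneous basis $(\alpha_j)$ of $H^{\ast}X$. The $C$-module $H^{\ast}(X^\ell)$ is the sum of a free module and of the trivial modules spanned by the classes $\alpha_j\times\cdots\times\alpha_j$. The $E_2$-term of the Hochschild--Serre spectral sequence is therefore spanned by the permanent cycles which come from transfers of classes on $X^\ell$ and from products $P(\alpha_j)b$ with $b\in H^{\ast}BC$. These transfers and products hence span $H^{\ast}[X^\ell/C]$.

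The map $\Delta^{\ast}$ kills transfers, because the transfer along $X\rightarrow X\times BC$ is zero. Thus $\xi=\sum_j\Delta^{\ast}P(\alpha_j)b_j$. Let $n$ be the least degree of an $\alpha_j$ with $b_j\neq0$. By \eqref{eqn:leading}, the lowest nonzero component of $\xi$ is $\sum_{\deg\alpha_j=n}\alpha_j\otimes e_nb_j$.
\end{proof}

\begin{prop}\label{prop:grading}
A normalized element $g\in G_k(R)$ preserves degrees.
\end{prop}

\begin{proof}
Fix an integer $s\neq0$ and a linear form $R\rightarrow\F$. Applying the form to the part of $g$ of degree $s$ gives linear maps $\theta\colon H^nX\rightarrow H^{n+s}X$. They commute with pullbacks and pushforwards, and $\theta(\alpha b)=\theta(\alpha)b$ for every homogeneous class $b$ fixed by $g$. We have to show that $\theta\alpha=0$ for all $\alpha\in H^nX$.

Suppose that $s<0$. We may take $X$ connected, and we use induction on $d=\dim X$, the case $d=0$ being trivial. Let $Y$ be a smooth hyperplane section. If $n+s<d$, then $H^{n+s}X\rightarrow H^{n+s}Y$ is injective by weak Lefschetz. Otherwise $n>d$, and $\alpha$ is a pushforward from $Y$. In both cases the claim follows from the claim for $Y$.

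Now suppose that $s>0$, and choose $m\geq\ell n+s$. The base change of $\Delta$ to $B_m$ is a morphism of smooth projective varieties
\[
X\times B_m\rightarrow(X^\ell\times E_m)/C.
\]
Regard $P(\alpha)$ as a class on the target. Then $\theta P(\alpha)$ is a polynomial in $h$ with coefficients in $H^{\ast}[X^\ell/C]$. The classes $u$ and $x$ on $B_m$ are fixed by $g$, so the pullback of $\theta P(\alpha)$ to $X\times B_m$ is $(\theta\otimes 1)\Delta^{\ast}P(\alpha)$. Setting $h=0$, we conclude that this element lies in the image of $\Delta^{\ast}$. If $\theta\alpha\neq0$, then its lowest component is
\[
\theta\alpha\otimes e_n\in H^{n+s}X\otimes H^{n(\ell-1)}BC
\]
by \eqref{eqn:leading}. Since $n(\ell-1)<(n+s)(\ell-1)$, this contradicts Proposition~\ref{prop:image}.
\end{proof}

\subsection{Root stacks and Lefschetz pencils}

We next show by induction on the degree that a normalized element is trivial. Although $g$ is not defined on open varieties, relations which hold there can be used as follows.

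\begin{prop}\label{prop:root}
Let $g$ be normalized, and suppose that it fixes all classes of degree $<n$ on all smooth projective varieties. Let $X$ be connected, smooth and projective, let $V\subseteq X$ be a dense open subset, and let $\rho\colon V^{\prime}\rightarrow V$ be finite \'etale. If $\alpha\in H^nX$ satisfies
\begin{equation}\label{eqn:transfer}
\alpha\vert_V=\rho_{\ast}\Bigl(\sum_i a_ib_i\Bigr)
\end{equation}
for classes $a_i,b_i\in H^{<n}V^{\prime}$, then $g\alpha-\alpha$ restricts to zero in $R\otimes H^nV$.
\end{prop}

\begin{proof}
We first reduce to the case where $D=X\setminus V$ is a divisor with strict normal crossings and the monodromy group of $\rho$ is an $\ell$-group. Let $V_1\rightarrow V$ be the connected cover corresponding to a Sylow $\ell$-subgroup of the monodromy group, and let $X_1$ be the normalization of $X$ in $V_1$. By Gabber's theorem \cite[Theorem~2.1]{IT}, there is an alteration $X_2\rightarrow X_1$ of degree prime to $\ell$ such that $X_2$ is connected, smooth and projective and the preimage $V_2$ of $V_1$ is the complement of a divisor with strict normal crossings. The morphism $V_2\rightarrow V$ is proper and generically finite of degree prime to $\ell$, so it is injective on cohomology. Since \eqref{eqn:transfer} is stable under pullback, we may replace $(X,V)$ by $(X_2,V_2)$.

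Let $\ca{X}_e$ be the stack of $\ell^e$-th roots of the components of $D$. It is smooth and proper with coarse space $X$, and its stabilizers are $\ell$-groups which act faithfully on the sum of the tautological line bundles. There is an open immersion $j_e\colon V\rightarrow\ca{X}_e$ whose complement has normal crossings. By Abhyankar's lemma \cite[Exp.~XIII, \S 5]{SGA1}, the cover $\rho$ extends to a finite \'etale cover $\ca{X}^{\prime}_e\rightarrow\ca{X}_e$ for large $e$.

By purity, $R^qj_{e\ast}\F$ is the $q$-th exterior power of $R^1j_{e\ast}\F$, and the latter is generated by the Kummer classes of local equations of the boundary components. These equations become $\ell$-th powers on $\ca{X}_{e+1}$. So the transition maps between the Leray spectral sequences of the $j_e$ vanish on all rows $q>0$. The same holds on $\ca{X}^{\prime}_e$, and we obtain
\[
\colim_e H^{\ast}\ca{X}_e=H^{\ast}V \qquad\text{and}\qquad \colim_e H^{\ast}\ca{X}^{\prime}_e=H^{\ast}V^{\prime}.
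\]
For large $e$ the classes $a_i$ and $b_i$ therefore extend to $\ca{X}^{\prime}_e$. After increasing $e$ once more, the identity \eqref{eqn:transfer} holds on all of $\ca{X}_e$.

Choose $W\rightarrow\ca{X}_e$ as in Proposition~\ref{prop:approximation}, with $m=n$. The pullback of $\ca{X}^{\prime}_e$ to $W$ is a smooth projective variety, and the pullback of $\alpha$ to $W$ is the pushforward from this variety of a sum of products of classes of degree $<n$. It is thus fixed by $g$. Hence $g\alpha-\alpha$ vanishes on $W$, and in particular on $V\times_{\ca{X}_e}W$. But $H^nV$ injects into the cohomology of $V\times_{\ca{X}_e}W$.
\end{proof}

We shall take for $V$ a union of smooth fibers of a Lefschetz pencil. To lose no information in doing so, we need the vanishing cycles to be nonzero modulo $\ell$. The same condition appears with rational coefficients in Schnell's work on the tube mapping \cite{SCHNELL}.

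\begin{prop}\label{prop:pencil}
Let $X$ be connected, smooth and projective of dimension $n\geq2$. There is a Lefschetz pencil $f\colon\widetilde{X}\rightarrow\PP^1$ of hypersurface sections of $X$ for which $R^nf_{\ast}\F$ is locally constant.
\end{prop}

\begin{proof}
For $\delta\geq2$, a general pencil of hypersurface sections of degree $\delta$ is a Lefschetz pencil \cite[Exp.~XVII]{SGA7}. Let $Z$ be its base locus, so that $\widetilde{X}$ is the blow-up of $X$ along $Z$, and let $Y$ be the geometric generic fiber. The vanishing cohomology of an ordinary quadratic singularity is one-dimensional and lies in the middle degree \cite[Exp.~XV]{SGA7}. For a singular fiber $Y_s$ we thus have an exact sequence
\[
0\rightarrow H^{n-1}Y_s\rightarrow H^{n-1}Y\rightarrow\F\rightarrow H^nY_s\rightarrow H^nY\rightarrow0,
\]
and $H^jY_s\rightarrow H^jY$ is bijective for all other $j$.

The dimension of $H^n$ of a hypersurface section is constant on a dense open subset of the dual variety, which is irreducible. A general pencil meets the dual variety only in this subset. Consequently the specialization maps are bijective either in degree $n$ for all $s$, or in degree $n-1$ for all $s$. In the first case we are done.

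In the second case $R^{n-1}f_{\ast}\F$ and $R^{n-2}f_{\ast}\F$ are locally constant on $\PP^1$, hence constant. Write $b_j$ for the mod $\ell$ Betti numbers. The Leray spectral sequence, the blow-up formula and weak Lefschetz give
\[
b_{n-1}(Y)\leq b_{n-1}(\widetilde{X})+b_{n-2}(Y)=b_{n-1}(X)+b_{n-3}(X)+b_{n-2}(X).
\]
The other Betti numbers of $Y$ are independent of $\delta$ by weak Lefschetz and duality. But the Euler characteristic of $Y$ is a polynomial of degree $n$ in $\delta$. The second case is therefore impossible for large $\delta$.
\end{proof}

\begin{prop}\label{prop:trivial}
A normalized element $g\in G_k(R)$ is the identity.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:grading}, $g$ preserves degrees, and it fixes $H^0$ and $H^1$. Let $n\geq2$ and suppose that $g$ fixes all classes of degree $<n$. We show that it fixes $H^nX$ for every connected $X$. If $\dim X<n$, then all of $H^nX$ is pushed forward from a hyperplane section, and we are done. If $\dim X>n$, then $H^nX$ injects into the cohomology of a smooth linear section of dimension $n$. So we may assume that $\dim X=n$.

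Choose a pencil $f\colon\widetilde{X}\rightarrow\PP^1$ as in Proposition~\ref{prop:pencil}, with base locus $Z$. Since $H^nX$ injects into $H^n\widetilde{X}$, it suffices to treat $\widetilde{X}$. Let $U\subseteq\PP^1$ be a nonempty affine open subset over which $f$ is smooth, and put $V=f^{-1}(U)$. Let $N\subseteq H^n\widetilde{X}$ be the image of
\[
H^{n-2}Z\rightarrow H^{n-2}(Z\times\PP^1)\rightarrow H^n\widetilde{X},
\]
where the second map is the pushforward from the exceptional divisor. Let $K\subseteq H^n\widetilde{X}$ be the kernel of the restriction to a smooth fiber $Y$. The Gysin map $H^{n-2}Z\rightarrow H^nY$ is surjective by weak Lefschetz, so
\[
H^n\widetilde{X}=N+K.
\]
The classes in $N$ are fixed by $g$. Since $R^nf_{\ast}\F$ is locally constant, the classes in $K$ restrict to zero on every fiber of $f$. They thus lie in the image of $H^n_cV$.

We claim that each $\alpha\in K$ satisfies an identity \eqref{eqn:transfer}. Let $\ca{F}$ be the restriction of $R^{n-1}f_{\ast}\F$ to $U$, let $U^{\prime}\rightarrow U$ be a connected finite \'etale cover on which $\ca{F}$ is constant, and put $V^{\prime}=V\times_UU^{\prime}$. The affine curves $U$ and $U^{\prime}$ have cohomological dimension at most one. This has three consequences. First, $\alpha\vert_V$ lies in the subspace $H^1(U,\ca{F})$ of $H^nV$. Second, the transfer $H^1(U^{\prime},\ca{F})\rightarrow H^1(U,\ca{F})$ is surjective, since it is induced by a surjection of sheaves. Third, $H^{n-1}V^{\prime}\rightarrow H^0(U^{\prime},\ca{F})$ is surjective. Now
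\[
H^1(U^{\prime},\ca{F})=H^1U^{\prime}\otimes H^0(U^{\prime},\ca{F}),
\]
and the Leray spectral sequence is multiplicative and compatible with transfers. This proves the claim, with the $a_i$ of degree $1$ and the $b_i$ of degree $n-1$.

Apply Proposition~\ref{prop:root} to $g^{-1}$. Together with the decomposition $N+K$, it shows that $g^{-1}\alpha^{\prime}-\alpha^{\prime}$ vanishes on $V$ for all $\alpha^{\prime}\in H^n\widetilde{X}$. Since $c(g)=1$, the element $g$ preserves the Poincar\'e pairing. For $\alpha\in K$ we obtain
\[
\int_{\widetilde{X}}(g\alpha-\alpha)\,\alpha^{\prime}=\int_{\widetilde{X}}\alpha\,(g^{-1}\alpha^{\prime}-\alpha^{\prime})=0,
\]
because $\alpha$ comes from $H^n_cV$. As $\alpha^{\prime}$ is arbitrary, $g$ fixes $K$ as well.
\end{proof}

\subsection{Arbitrary ground fields}\label{section:descent}

We now drop the assumption that $k$ is algebraically closed.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
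For algebraically closed fields, the theorem is the combination of Propositions~\ref{prop:degree_one} and~\ref{prop:trivial}.

In general we may assume that $k$ is perfect. Indeed, Chow groups modulo $\ell$ are unchanged by purely inseparable extensions. A smooth projective variety over the perfect closure has the same motive as its Frobenius twists, and these are eventually defined over $k$. Base change to the perfect closure is thus an equivalence on $\Mot_H$.

Let $g\in G_k(R)$. For a finite \'etale $k$-scheme $S$, it induces an automorphism of the algebra $R^{S(\bar k)}$, that is, a locally constant function from $\Spec R_0$ to the permutations of $S(\bar k)$. These functions are natural in $S$, so they define a unique $R_0$-point $\sigma$ of $\Gamma_k$. Replacing $g$ by $\sigma^{-1}g$, we may assume that $g$ acts trivially on all such $S$.

Let $X$ be smooth and projective over a finite extension $k^{\prime}\subseteq\bar k$ of $k$. The cohomology of $X$, regarded as a $k$-variety, is the product of the rings $H^{\ast}(X\times_{k^{\prime},\iota}\bar k)$ over the $k$-embeddings $\iota\colon k^{\prime}\rightarrow\bar k$. The corresponding idempotents come from $\Spec k^{\prime}$, so $g$ preserves each factor. Its action on the factor of the inclusion is unchanged when $k^{\prime}$ is enlarged, since $g$ commutes with pullbacks. Varieties, morphisms and cycles over $\bar k$ are all defined over finite extensions, so we obtain an element of $G_{\bar k}(R)$ which restricts to $g$. It is the only such element, and it equals $w(t)q(\tau)$ for unique $t$ and $\tau$.
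\end{proof}

\section{Applications to categories of motives}\label{section:applications}

\subsection{The graded-Tannakian category}

We recall the construction of \cite{SCHAEPPI}. Let $\ca{T}=\Kb\bigl(\Mot_H(k)\bigr)$. Applying $H$ termwise and taking homology gives a symmetric strong monoidal homological functor $\mathbb{H}$ from $\ca{T}$ to bigraded vector spaces. The morphisms which $\mathbb{H}$ sends to surjections generate an additive Grothendieck topology on $\ca{T}$. We use the following facts.
\begin{enumerate}
\item[(a)] The cocontinuous extension of $\mathbb{H}$ to additive presheaves is exact, factors through sheafification, and is faithful on sheaves \cite[Propositions~2.1.2 and~2.1.6]{SCHAEPPI}.
\item[(b)] The finitely presentable sheaves form a rigid abelian symmetric monoidal category. A symmetric strong monoidal homological functor on $\ca{T}$ which kills the same morphisms as $\mathbb{H}$ extends essentially uniquely to a faithful exact symmetric strong monoidal functor on this category \cite[Theorems~2.2.4 and~2.3.1]{SCHAEPPI}.
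\end{enumerate}
For a motive $M$, let $[M]$ be the sheaf associated to $\ca{T}(-,M)$. The category $\ca{M}_H(k)$ is the full subcategory generated by the $[M]$ under finite sums, kernels, cokernels, tensor products and duals. The extension of $\mathbb{H}$ restricts to a graded fiber functor $\bar H$ on it, with $\bar H[M]\cong HM$. The subquotients of the objects $[M]$ are closed under the listed operations, so every object of $\ca{M}_H(k)$ is such a subquotient.

By Proposition~\ref{prop:lift}, the functor $\mathbb{H}$ lifts to graded objects of $\ca{Q}(k)$. It follows from (b) that $\bar H$ lifts to a faithful exact symmetric strong monoidal functor $\ca{M}_H(k)\rightarrow\ca{Q}(k)$.

\begin{thm}\label{thm:equivalence}
The functor $\ca{M}_H(k)\rightarrow\ca{Q}(k)$ is an equivalence.
\end{thm}

\begin{proof}
For an additive functor $\omega$ with values in finite dimensional $\F$-vector spaces, let $\ca{O}(\omega)$ be its coend. This is the coalgebra of matrix coefficients $\langle\varphi,v\rangle$, where $v\in\omega A$ and $\varphi\in(\omega A)^{\vee}$. If the domain has finite sums, every element is a single matrix coefficient. If the domain is abelian and $\omega$ is faithful and exact, then the domain is equivalent to the category of finite dimensional $\ca{O}(\omega)$-comodules \cite[Chapter~II, \S 2]{SAAVEDRA}. Forget the gradings, and let $\omega$ be the forgetful functor of $\ca{Q}(k)$. We have to show that the second of the maps
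\[
\ca{O}(H)\rightarrow\ca{O}(\bar H)\rightarrow\ca{O}(\omega)
\]
is bijective. The first map is surjective, because every object of $\ca{M}_H(k)$ is a subquotient of some $[M]$.

Consider the coefficient algebra
\[
R=\mathrm{Cont}(\Gamma_k,\F)\otimes\F[t,t^{-1}]\otimes\Lambda(\tau_0,\tau_1,\ldots),
\]
which carries the universal triple $(\sigma,t,\tau)$. The formula
\[
\langle\varphi,v\rangle\mapsto\varphi\bigl(\sigma\,w(t)\,q(\tau)\,v\bigr)
\]
defines a linear map $\ca{O}(\omega)\rightarrow R$. If the right hand side vanishes, then $\varphi$ kills all Galois conjugates of all homogeneous components of the vectors $Q_{i_1}\cdots Q_{i_r}v$. These span a subobject containing $v$, so $\langle\varphi,v\rangle=0$. The map is thus injective.

The tensor product makes $\ca{O}(H)$ a coefficient algebra, and this algebra represents $G_k$; compare \cite[\S 8]{DELIGNE}. Indeed, linear maps out of $\ca{O}(H)$ correspond to natural transformations, algebra maps correspond to monoidal ones, and these are invertible by rigidity. The composite $\ca{O}(H)\rightarrow R$ classifies $\sigma\,w(t)\,q(\tau)$, so it is bijective by Theorem~\ref{thm:group} and the Yoneda lemma. In the chain
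\[
\ca{O}(H)\rightarrow\ca{O}(\bar H)\rightarrow\ca{O}(\omega)\rightarrow R
\]
the first map is surjective, the last is injective, and the composite is bijective. Hence all three maps are bijective.
\end{proof}

\subsection{Algebraic denominators}\label{section:denominators}

To translate Theorem~\ref{thm:equivalence} into a statement about cycles, we show that homological cycles are fractions. In characteristic zero this rests on the representation theory of general linear supergroups \cite{OSULLIVAN}. Here we only need to detect the rank of a morphism from the actions of the symmetric groups $S_N$. For ordinary vector spaces the following count is classical; see \cite{REGEV}.

\begin{prop}\label{prop:growth}
Let $V$ be a graded vector space of total dimension $r$ over a field containing $\F$. Let $d_N$ be the $\F$-dimension of the image of $\F[S_N]$ in the endomorphisms of $V^{\otimes N}$, where $S_N$ acts with Koszul signs. Then $d_N^{1/2N}$ tends to $r$.
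\end{prop}

\begin{proof}
We may assume that $r\geq1$. In a homogeneous basis $v_1,\ldots,v_r$, permutations act by matrices with entries in $\F$. Thus $d_N\leq r^{2N}$.

We claim that the permutations with no decreasing subsequence of length $r+1$ act linearly independently. Given a nontrivial relation among them, let $\pi$ be the lexicographically last permutation which occurs in it. Give the position $i$ the color $\kappa(i)\in\{1,\ldots,r\}$ equal to the length of the longest decreasing subsequence of $\pi$ ending at $i$. Then $\pi$ is increasing on each color class. Put $b=v_{\kappa(1)}\otimes\cdots\otimes v_{\kappa(N)}$. A permutation sends $b$ to $\pm\pi b$ exactly when it maps each color class onto the same set as $\pi$ does, and $\pi$ is lexicographically first among such permutations. When we apply the relation to $b$, only $\pi$ therefore contributes to the coefficient of $\pi b$. This is a contradiction.

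By the Robinson--Schensted correspondence, the claim gives $d_N\geq\sum_\lambda(f^\lambda)^2$. Here $\lambda$ runs over the partitions of $N$ with at most $r$ rows, and $f^\lambda$ counts standard tableaux. The same correspondence gives $r^N=\sum_\lambda f^\lambda s_\lambda$, where $s_\lambda$ counts semistandard tableaux with entries at most $r$. Both $s_\lambda$ and the number of $\lambda$ are bounded by polynomials in $N$. Hence $r^{2N}/d_N$ is bounded by a polynomial in $N$.
\end{proof}

For a morphism $f$ in $\Mot_H(k)$, put
\[
J_N(f)=\{\varepsilon\in\F[S_N] : \varepsilon\circ f^{\otimes N}=0\}.
\]
Since $H$ is faithful, this is the annihilator of the $N$-th tensor power of the image of $Hf$. Proposition~\ref{prop:growth} gives
\begin{equation}\label{eqn:rank}
\rk Hf=\lim_{N\rightarrow\infty}\bigl(\operatorname{codim}J_N(f)\bigr)^{1/2N}.
\end{equation}

\begin{prop}\label{prop:kernel}
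Let $f\colon A\rightarrow M$ and $e\colon A\rightarrow M^{\prime}$ be morphisms in $\Mot_H(k)$ such that $He$ does not vanish on the kernel of $Hf$. Then there is a morphism $y\colon P\rightarrow A$ in $\Mot_H(k)$ with $fy=0$ and $ey\neq0$.
\end{prop}

\begin{proof}
The morphism $(f,e)\colon A\rightarrow M\oplus M^{\prime}$ has larger rank than $f$. By \eqref{eqn:rank} there are $N$ and $\varepsilon\in\F[S_N]$ with $f^{\otimes N}\circ\varepsilon=0$ and $(f,e)^{\otimes N}\circ\varepsilon\neq0$. So some composite $(f_1\otimes\cdots\otimes f_N)\circ\varepsilon$ with all $f_i\in\{f,e\}$ is nonzero. Choose one in which $e$ occurs as few times as possible. It occurs at least once. Replacing one occurrence by $\id_A$ and reordering the factors, we obtain a morphism $y^{\prime}\colon A^{\otimes N}\rightarrow A\otimes T$ for some motive $T$. We have $(e\otimes T)y^{\prime}\neq0$ by construction and $(f\otimes T)y^{\prime}=0$ by minimality. Take for $y$ the transpose $A^{\otimes N}\otimes T^{\vee}\rightarrow A$ of $y^{\prime}$.
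\end{proof}

\begin{thm}\label{thm:denominators}
Let $X$ be smooth and projective over $k$, and let $\alpha\in H^{2p}_{\text{\rm \'et}}(X_{\bar k},\mu_\ell^{\otimes p})$. The following are equivalent.
\begin{enumerate}
\item[(i)] The class $\alpha$ is fixed by $\Gamma_k$, and $Q_i\alpha=0$ for all $i\geq0$.
\item[(ii)] The class $\alpha$ is a homological cycle, that is, it comes from a morphism $[\U]\rightarrow[h(X)(p)]$ in $\ca{M}_H(k)$.
\item[(iii)] There are a smooth projective $k$-variety $Y$ and a nonzero algebraic class $\gamma\in H^{\ast}Y$ such that $\alpha\times\gamma$ is algebraic.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) follows from Theorem~\ref{thm:equivalence}. If (iii) holds, then $Q_i\alpha\times\gamma=0$ and $(\sigma\alpha-\alpha)\times\gamma=0$ for all $i$ and all $\sigma\in\Gamma_k$. The K\"unneth formula gives (i).

Assume (ii), and put $M=\U\oplus h(X)(p)$. The graph of $\alpha$ is a subobject $S\subseteq[M]$ with $\bar HS=\F\cdot(1,\alpha)$. Let $S^{\prime}$ be its preimage in the presheaf $\ca{T}(-,M)$. Sheafification is exact, so $S$ is the sheaf associated to $S^{\prime}$. By fact (a), the line $\bar HS$ is the sum of the images of the maps $\mathbb{H}(A^{\bullet})\rightarrow HM$ induced by the chain maps $A^{\bullet}\rightarrow M$ in $S^{\prime}$. One of these images is the whole line. Let $f\colon A^0\rightarrow A^1$ be the differential of that complex, and let $(e,e^{\prime})\colon A^0\rightarrow\U\oplus h(X)(p)$ be the chain map. On the kernel of $Hf$ we then have $He\neq0$ and $He^{\prime}=\alpha\circ He$.

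Choose $y\colon P\rightarrow A^0$ as in Proposition~\ref{prop:kernel}. Every motive is a summand of a finite sum of motives $h(Y)(j)$ with $Y$ connected, so we may assume that $P=h(Y)(j)$. The nonzero morphism $ey\colon P\rightarrow\U$ is an algebraic class $\gamma\neq0$ on $Y$. Since $fy=0$, we have $H(e^{\prime}y)=\alpha\circ H(ey)$. Thus $e^{\prime}y$ is an algebraic correspondence with class $\alpha\times\gamma$.
\end{proof}

Formula \eqref{eqn:rank} also strengthens the universal property. In \cite[Theorem~3.2.1(ii)]{SCHAEPPI}, a second cohomology theory is assumed to become isomorphic to $H$ after extension of scalars. It is enough that it have the same homological equivalence.

\begin{cor}\label{cor:universal}
Let $H^{\prime}$ be a faithful additive symmetric strong monoidal functor from $\Mot_H(k)$ to graded vector spaces over a field. Then $H^{\prime}$ is isomorphic to the composite of $\Mot_H(k)\rightarrow\ca{Q}(k)$ with a graded fiber functor on $\ca{Q}(k)$.
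\end{cor}

\begin{proof}
The field contains $\F$, and \eqref{eqn:rank} holds for $H^{\prime}$ as well. Thus $Hf$ and $H^{\prime}f$ have the same rank for every $f$. The total dimension of the homology of a bounded complex is determined by the ranks of its identities and differentials. The rank of a chain map on homology is determined by the total dimensions of the homology of its source, its target and its cone. Hence the homological functors on $\ca{T}$ induced by $H$ and $H^{\prime}$ kill the same morphisms. The claim follows from fact (b) and Theorem~\ref{thm:equivalence}.
\end{proof}

\subsection{Homological standard conjectures}

The statement $hC(X,H)$ of \cite[\S 3.3]{SCHAEPPI} asks that the K\"unneth projectors of $X$ be homological cycles, and $hD(H)$ asks that $\ca{M}_H(k)$ be semi-simple. With coefficients in $\F$ both can now be decided.

\begin{cor}\label{cor:kuenneth}
For a smooth projective $k$-variety $X$, the following are equivalent.
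\begin{enumerate}
\item[(i)] The statement $hC(X,H)$ holds.
\item[(ii)] The Bockstein operator vanishes on $H^{\ast}X$, that is, $H^{\ast}_{\text{\rm \'et}}(X_{\bar k},\mathbb{Z}_\ell)$ has no direct summand $\mathbb{Z}/\ell$.
\end{enumerate}
If they hold, then every Galois invariant class in $H^{2p}_{\text{\rm \'et}}(X^r_{\bar k},\mu_\ell^{\otimes p})$, for any $p$ and $r$, satisfies the conditions of Theorem~\ref{thm:denominators}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:equivalence}, the K\"unneth projectors are homological if and only if they commute with the $Q_i$. Since the $Q_i$ have nonzero degree, this means that they vanish on $H^{\ast}X$. By their recursive definition, they all vanish as soon as $Q_0$ does. In that case they also vanish on $H^{\ast}(X^r)$, because they are derivations.
\end{proof}

For a given $X$, these conditions hold for all but finitely many $\ell$, by Gabber's theorem on torsion \cite{GABBER}. They fail for the varieties $B_m$ with $m\geq2$.

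\begin{rmk}
The category $\ca{Q}(k)$ is never semi-simple, so $hD(H)$ is false modulo $\ell$. The objects which are sums of pure pieces are those on which all $Q_i$ vanish. After the usual change of signs in the symmetry, they form a neutral Tannakian category over $\F_\ell$ with group $\mathbb{G}_m\times\Gamma_k$. In particular, the absolute Galois group of $k$ is the group of connected components of this motivic Galois group, and the identity component consists of the weight homotheties alone.
\end{rmk}

\end{document}
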